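# Everywhere discontinuous equilibria of Cosserat solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite-energy weak solutions of the geometrically nonlinear Cosserat equations in three dimensions whose microrotation is discontinuous at every point. The singular set can be the closure of any open set. The solutions lie in $W^{1,s}$ for a fixed $s>2$, and they approximate a given nondegenerate smooth equilibrium strongly, with the same boundary values. The proof also extends Rivière's theorem on everywhere discontinuous harmonic maps to the target $S^3$, where point singularities carry no topological charge.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded, smooth, simply connected domain. The Cosserat energy of a deformation $\varphi:\Omega\to\mathbb R^3$ and a microrotation $R:\Omega\to SO(3)$ is

$$\mathcal J(\varphi,R)=\int_\Omega|\mathsf P(R^TD\varphi-I)|^2+\lambda|DR|^2,$$

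where $\mathsf PA=\sqrt{\mu_1}\operatorname{dev\,sym}A+\sqrt{\mu_c}\operatorname{skew}A+\frac{\sqrt{\mu_2}}3(\operatorname{tr}A)I$ and all constants are positive. A *weak solution* is a pair in $H^1$ that is critical under the variations $(\varphi+t\psi,Re^{tA})$, with $\psi$ and $A=-A^T$ smooth and compactly supported. A solution that is smooth on $\overline\Omega$ is *nondegenerate* if the linearised system with zero boundary values has only the trivial solution.

### Previous results

Hüsken [9] asks how large the singular set of a weak solution can be.

- For $\mu_1=\mu_c=\mu_2$, Gastel [6] proved that minimisers are Hölder continuous, and found a weak solution with one singular point. The related regularity problem for minimising $p$-harmonic maps $B^3\to S^3$, $p\ge2$, was settled in [12].
- Li and Wang [10] proved that the singular set of a stationary solution is $\mathcal H^1$-null.
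- Hüsken [9] forced an arbitrarily large finite number of singularities by minimising among half-turns $R=2n\otimes n-I$, for specially designed boundary data.

To my knowledge, no solution with a singular set of positive measure was known.

The model result is Rivière's theorem [14]: every smooth nonconstant map $\partial B^3\to S^2$ has an everywhere discontinuous weakly harmonic extension in $H^1$. Ziener [17] recently found a nonconstant weakly harmonic map $B^3\to S^2$ with constant trace. Both proofs rely on the degree of point singularities, which is unavailable here because $\pi_2(SO(3))=0$. Restricting to half-turns does not remove this difficulty. A critical point of the restricted problem solves the full system only if also $n\cdot\operatorname{curl}\varphi=0$, as one sees by varying the angle of rotation.

### New results

**Theorem 1.** *There are an absolute constant $s>2$ and a constant $\kappa(\Omega)>0$ with the following property. Let $\lambda>0$ and $\max(\mu_1,\mu_c,\mu_2)\le(1+\kappa)\min(\mu_1,\mu_c,\mu_2)$. Let $(\bar\varphi,\bar R)$ be a nondegenerate smooth solution such that $D\bar R$ has rank at least two at some point. Then for every open $\mathcal O\subset\Omega$ and every $\varepsilon>0$ there is a weak solution $(\varphi,R)$ such that:*

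1. *$(\varphi,R)=(\bar\varphi,\bar R)$ on $\partial\Omega$, and $\|(\varphi,R)-(\bar\varphi,\bar R)\|_{W^{1,s}}<\varepsilon$;*
2. *every representative of $R$ is discontinuous at every point of $\overline{\mathcal O}$;*
3. *$(\varphi,R)$ is smooth in $\Omega\setminus\overline{\mathcal O}$.*

The model of [9] is the case $\mu_1=\mu_c=\mu_2$.

**Corollary 2.** *For these material constants, let the boundary data be smooth and $C^3$-close to the stress-free data $(\mathrm{id},I)$. Suppose the boundary microrotation has rank two at one point. Then the Dirichlet problem has infinitely many weak solutions with everywhere discontinuous microrotation.*

**Theorem 3.** *Let $k\in\{2,3\}$. Let $\bar u:\overline\Omega\to S^k$ be a nondegenerate smooth harmonic map with rank at least two at some point, and let $\mathcal O\subset\Omega$ be open. Then $\bar u$ is a strong $W^{1,s}$ limit of weakly harmonic maps with the same boundary values that are discontinuous at every point of $\overline{\mathcal O}$ and smooth in $\Omega\setminus\overline{\mathcal O}$.*

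Even for $S^2$, this adds higher integrability and a prescribed singular set to Rivière's conclusion. We do not treat degenerate solutions or widely different material constants, and we do not determine the best $s$.

### Method and notation

We glue in small copies of an entire finite-energy weakly harmonic map, the *bubble*. We need no nondegeneracy of the bubble. The obstructions to gluing it are cancelled by smaller bubbles, whose obstructions are cancelled by still smaller ones, and so on. The bubbles are arranged in clusters of twelve that shield their strongest members from the ambient gradient. This makes the total energy finite.

Throughout, $k\in\{2,3\}$. The standard bases of $\mathbb R^{k+1}$ and $\mathbb R^3$ are $e_0,\dots,e_k$ and $\mathbf i_1,\mathbf i_2,\mathbf i_3$. Put

$$\tau(u)=\Delta u+|\nabla u|^2u,\qquad \Pi_u=I-u\otimes u,\qquad u^\flat=\Pi_{e_0}u,$$

and $[v]=v+\sqrt{1-|v|^2}\,e_0$ for $v\perp e_0$. The equation $\tau(u)=\Pi_uf$ is equivalent to the conservation law

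$$\operatorname{div}(u\wedge\nabla u)=u\wedge f.\tag{1}$$

We use the following known facts.

- **(F1)** A weakly harmonic map with range in a compact subset of an open hemisphere is smooth [8].
- **(F2)** There is $\varepsilon_*>0$ with this property. If $u$ is weakly harmonic on $B_R\subset\mathbb R^3$ and $r^{-1}\int_{B_r(x)}|\nabla u|^2\le\varepsilon_*$ for all balls in $B_R$, then $u$ is smooth and $\sup_{B_{R/2}}|\nabla u|^2\le CR^{-3}\int_{B_R}|\nabla u|^2$ [1, 5, 15].
- **(F3)** Weakly harmonic maps $S^2\to S^2$ are smooth, and are holomorphic or antiholomorphic [4, 7].
- **(F4)** Smooth solutions of analytic elliptic systems are analytic [13].

## 2. The bubble

**Proposition 4.** *There is a weakly harmonic map $U=(U_0,U_1,U_2):\mathbb R^3\to S^2$ with $\nabla U\in L^2$, smooth outside a finite nonempty set $\Sigma$, such that:*

*(a) for each $y\in\Sigma$, $U(y+rx)\to\omega_y(x/|x|)$ in $C^\infty_{\rm loc}(\mathbb R^3\setminus0)$ as $r\to0$, where $\omega_y$ is a conformal diffeomorphism of $S^2$;*

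*(b) at infinity, $U_1=x_3/|x|^3+O(|x|^{-4})$ and $U_2=O(|x|^{-6})$, with the corresponding bounds for derivatives;*

*(c) $U_1$ and $U_2$ have mean zero on spheres centred at $0$.*

The use of symmetry to prevent collapse to a constant, and an inequality like (2) below, appear in [17]. The penalisation is in the spirit of the relaxed energies of [2, 3].

**Proof.** *Step 1: minimisation.* Let $\phi$ be the polar angle about the $x_3$-axis, and let $m\ge6$. Consider the group generated by the reflections in $\{x_3=0\}$ and in the planes $\phi=j\pi/2m$. Call $u$ *equivariant* if $u_0,u_1,u_2$ transform like $1,x_3,\sin m\phi$. The *edges* are the $2m$ closed rays $\{x_3=0,\ \sin m\phi=0\}$. The *segments* are their parts with $1\le|x|\le2$.

Let $u$ be equivariant, with $\nabla u\in L^2$ and $u-e_0\in L^6$. Let $D(t,r)$ be the disc of radius $r$ centred at $t\mathbf i_1$ and orthogonal to $\mathbf i_1$. The mean of $u$ on its boundary has the form $h(t,r)e_0$. Put $\Phi(h)=\int_{-1}^h\sqrt{1-y^2}\,dy$. Poincaré's inequality on circles gives

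$$\int_{D(t,r)}|\nabla u|^2\ge2\pi\int_0^r\Big(h_\varrho^2+\frac{1-h^2}{\varrho^2}\Big)\varrho\,d\varrho\ge4\pi\int_0^r|\partial_\varrho\Phi(h)|\,d\varrho.\tag{2}$$

Hence $\sigma(t)=h(t,0+)\in\{\pm1\}$ exists for a.e. $t$, and the mean of $|u-\sigma(x_1)e_0|^2$ over thin tubes about the axis tends to zero. It follows that $\sigma$ is unchanged by small equivariant outer variations and is transported by equivariant diffeomorphisms.

For a small absolute constant $c\in(0,1)$, fixed in Step 3, set

$$\mathcal E(u)=\int|\nabla u|^2+2mc\int_1^2\Phi(\sigma)\,dt.$$

By (2), $\mathcal E(u)$ is at least the energy outside the $r$-tubes about the segments plus $2mc\int_1^2\Phi(h(t,r))\,dt$. This quantity is weakly lower semicontinuous and tends to $\mathcal E(u)$ as $r\to0$. So $\mathcal E$ is lower semicontinuous and has a minimiser $U$.

As a competitor, normalise the vector field $(|x|^2-9,\ x_3,\ m^{-1}\chi\sin m\phi)$. Here $\chi$ is a fixed axisymmetric cutoff, even in $x_3$, equal to one near the circle $\{|x|=3,\ x_3=0\}$. Near that circle the gradient of the competitor is at most $C$ divided by the distance to the $2m$ zeros of the field. Its energy is therefore $O(\log m)$, and it has $\sigma=-1$ on $[1,2]$. Since $\mathcal E(e_0)=\pi mc$, the minimiser is nonconstant for large $m$. Fix such an $m$.

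Averaging test fields over the group shows that $U$ is weakly harmonic:

$$-\Delta U=VU,\qquad V=|\nabla U|^2.$$

Without changing $\mathcal E$, we may assume that $U_1$ has the sign of $x_3$ and $U_2$ has the sign of $\sin m\phi$. Neither vanishes identically, because a finite-energy weakly harmonic map $\mathbb R^3\to S^1$ is constant. Equivariance gives (c).

*Step 2: estimates off the edges.* Near a point off the edges, one of $\pm U_1,\pm U_2$ is positive and superharmonic. So $U$ is smooth there by (F1).

On a ball where $\Delta+V$ has a positive solution, $\int V\psi^2\le\int|\nabla\psi|^2$ for test functions $\psi$. Bochner's formula gives $|\nabla U|\Delta|\nabla U|\ge-V^2/2$. As in [16], taking $\psi=|\nabla U|\eta^2$ yields $\int V^2\eta^4\le C\int|\nabla\eta|^4$. Bootstrapping gives scale-invariant interior bounds for all derivatives on such balls.

*Step 3: monotonicity.* Let $\nu$ be the sum of $V\,dx$ and the measure $c\Phi(\sigma)\mathcal H^1$ on the segments. Suppose $B_R(y)$ meets the segments only along a line through $y$, and contains no endpoint of a segment except possibly $y$. Write $r=|x-y|$. Inner variation by the symmetrisation of a field $\zeta(r)(x-y)$ supported in $B_R(y)$ gives

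$$\int(\zeta+r\zeta')\,d\nu=2\int r\zeta'|\partial_rU|^2.$$

Thus $r^{-1}\nu(B_r(y))$ is nondecreasing for $r<R$, with the usual increment $2\int r^{-1}|\partial_rU|^2$.

Using this for centres on and off the edge, together with (F2), we can fix $c$ so small that the following holds.

$(*)$ Let $B_r(y)$ be centred on an edge, meet no other edge, and contain no endpoint of a segment. If $\int_{B_r(y)}V\le20cr$, then $U$ is smooth on $B_{r/16}(y)$, with scale-invariant bounds.

*Step 4: blow-up.* Let $y$ lie on an edge and let $r_j\to0$. By Step 3, (1) and (F3), a subsequence of $U^j=U(y+r_j\cdot)$ converges weakly to $\omega(x/|x|)$, with $\omega$ a smooth harmonic map. By Step 2 the convergence is smooth off the limiting edges.

Let $I$ be a short interval on a limiting edge, away from $0$. On each side of $I$, within distance $|I|$, choose a cross-section on which $U^j$ has energy bounded independently of $j$. Modify $U^j$ in the cylinder of radius $\epsilon$ between these sections as follows.

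- Outside two end pieces of length $\epsilon$, use $\omega(x/|x|)$ up to radius $\epsilon/2$, and interpolate to $U^j$ between radii $\epsilon/2$ and $\epsilon$.
- In each end piece, extend the boundary values homogeneously from its centre.

Repeat this over the group orbit. For large $j$ the new energy in the cylinder is at most $C\epsilon$, and its penalty changes by at most $5c|I|$. Use minimality, and let $j\to\infty$ and then $\epsilon\to0$. For small balls centred on the edge we obtain

$$\limsup_j r^{-1}\int_{B_r}|\nabla U^j|^2\le Cr^2+10c.$$

By $(*)$, the convergence is smooth on all of $\mathbb R^3\setminus0$.

Since $(r_j)$ was arbitrary, $U$ is smooth in a punctured neighbourhood of $y$, and all limits $\omega$ have the same degree. If this degree is zero, they are constant. Then $|\nabla U|=o(|x-y|^{-1})$, and $y$ is regular by (F2). This applies at $y=0$, because $U$ is invariant under reflection in the plane $\phi=\pi/2m$.

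Otherwise we may take $y$ on the positive $x_1$-axis. The map $\omega$ is open, so $\omega_1$ and $\omega_2$ have strictly the signs of $x_3$ and $x_2$. Hence $e_0$ has exactly one preimage, which is simple, and $\omega$ is a conformal diffeomorphism. By symmetry, $\omega$ is determined by its degree and a Möbius dilation along the $x_1$-axis.

The integral $\int_{S^2}|\nabla\omega|^2x_1$ is strictly monotone in the dilation parameter. It equals the flux of the divergence-free field $V\mathbf i_1-2\partial_1U\cdot\nabla U$ through small spheres about $y$. So $\omega$ is unique, which proves (a).

*Step 5: infinity.* Monotonicity and (F2) show that $U$ is smooth for large $|x|$, with $V=O(|x|^{-3})$. So $\Sigma$ is finite. It is nonempty, since the monotonicity formula forces a smooth finite-energy harmonic map on $\mathbb R^3$ to be constant.

The representation $U-e_0=(4\pi|x|)^{-1}*(VU)$ gives $U-e_0=O(|x|^{-1})$ and $V=O(|x|^{-4})$. By symmetry, the convergent moments of $VU_2$ of order less than $m$ vanish. So do those of $VU_1$ of order at most two, except $\int x_3VU_1>0$.

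Iterating the multipole expansion gives $U_2=O(|x|^{-6})$, $U_1=O(|x|^{-2})$ and $V=O(|x|^{-6})$. Then $VU_1=O(|x|^{-8})$, so $U_1=c'x_3/|x|^3+O(|x|^{-4})$ with $c'>0$. Derivative bounds follow from elliptic estimates. A dilation makes $c'=1$. ∎

## 3. The linearised operator

Regard $U$ as a map into $S^k$. Its Jacobi operator on fields $\xi\perp U$ is $\mathcal L\xi=\Pi_U\Delta\xi+V\xi$. For any $\mathbb R^{k+1}$-valued $w$,

$$\mathcal L(\Pi_Uw)=\Pi_U\Delta w-2\nabla(w\cdot U)\cdot\nabla U+V\Pi_Uw.\tag{3}$$

Let $\varrho=\operatorname{dist}(\cdot,\Sigma)$ and $\beta\in(0,1)$. Define spaces of tangent fields by

$$\|h\|_Y=\|(\varrho^{5/4-\beta}+\varrho^4)h\|_{L^4},\qquad \|z\|_X=\sum_{i=0}^2\|\varrho^{i-2}\nabla^iz\|_Y.$$

Sobolev's inequality gives

$$|z|+\varrho|\nabla z|\le C\|z\|_X\min(\varrho^\beta,\varrho^{-11/4}).$$

An elliptic operator that is asymptotically dilation invariant at each end is Fredholm between such spaces, provided the rates avoid the discrete set of real parts of indicial roots [11]. Proposition 4 gives this structure, and the roots at infinity are integers. Fix $\beta$ so that $\mathcal L:X\to Y$ is Fredholm.

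The annihilator $\mathcal K$ of its range is a finite-dimensional space of analytic solutions of $\mathcal L\eta=0$ on $\mathbb R^3\setminus\Sigma$. It contains the Killing fields $\mathsf AU$, $\mathsf A\in\mathfrak{so}(k+1)$.

**Lemma 5.** *There are a basis $\eta_1,\dots,\eta_d$ of a complement of the Killing fields in $\mathcal K$, distinct points $\bar y_l\notin\Sigma$ where $dU$ has rank two, and unit vectors $\bar v_l\in\ker dU(\bar y_l)$ and $\bar n_l\in T_{U(\bar y_l)}S^k$, such that*

$$\bar n_l\cdot\partial_{\bar v_l}\eta_{l'}(\bar y_l)=\delta_{ll'}.$$

*If $k=3$, we can take $\bar n_l\notin\operatorname{range}dU(\bar y_l)$.*

**Proof.** It suffices to show that the common kernel in $\mathcal K$ of all functionals $\eta\mapsto n\cdot\partial_v\eta(y)$ of this form is the space of Killing fields. One then selects a basis of functionals, perturbs the points to make them distinct, and takes the dual basis.

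Killing fields clearly lie in the common kernel. Conversely, let $\eta$ lie in it. The admissible $n$ span the tangent space, and $U\cdot\partial_v\eta=0$. So $\eta$ is constant along the fibres of $U$ wherever $dU$ has rank two.

Near $y\in\Sigma$, the pair $(|x-y|,U)$ is a coordinate system by Proposition 4(a). Hence $\eta=\Xi\circ U$ there, with $\Xi$ smooth on $S^2$. Blowing up and using conformal invariance shows that $\Xi$ is a Jacobi field of the inclusion $S^2\subset S^k$. Its tangential part is a conformal vector field, and its normal part is a first spherical harmonic. By analyticity,

$$\eta=\mathsf AU+\Pi_Ue\quad\text{on }\mathbb R^3\setminus\Sigma,\qquad e\in\operatorname{span}(e_0,e_1,e_2).$$

By (3), $2\,dU\,dU^T\,\Pi_Ue=V\Pi_Ue$. If $e\ne0$, this forces $dU\,dU^T=\frac V2I$ on $T_US^2$. Then $|\nabla U_i|^2=\frac V2(1-U_i^2)$ for $i=1,2$, contradicting Proposition 4(b). ∎

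Fix a small closed ball $B_*$ avoiding $\Sigma$ and the $\bar y_l$. By analyticity there is a space $\mathcal C$ of smooth tangent fields supported in $B_*$ that is dual to $\mathcal K$ under the $L^2$ pairing. Hence there is a bounded linear map $\mathcal G:Y\to X$ with

$$h-\mathcal L\mathcal Gh\in\mathcal C\quad\text{for all }h\in Y.\tag{4}$$

## 4. A shielded cluster of twelve dipoles

From far away, a bubble looks like a dipole $b\,(v\cdot x)/|x|^3$. The gradient of this field is $b\otimes K(x)v$, where

$$K(x)=|x|^{-3}\big(I-3x\otimes x/|x|^2\big).$$

Let $T$ be a $k$-dimensional Euclidean space. Let $g:\mathbb R^3\to T$ have rank two, with $g\mathbf i_3=0$. Let $n\in T$ be a unit vector, outside the range of $g$ if $k=3$. For dipoles $(x_i,v_i,b_i)$ and a rotation $O$ of the cluster, the gradient felt by the $i$-th dipole is

$$G_i(b,O)=gO+\sum_{j\ne i}b_j\otimes K(x_i-x_j)v_j.$$

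**Lemma 6.** *There are twelve points $x_i$ and unit vectors $v_i$ such that, for every $M\ge1$, there are nonzero $b_i^t\in T$, smooth in $t$ for $1\le|t|\le3$, with the following properties.*

*(a) $G_i^*=G_i(b^t,I)$ is independent of $t$ and has rank two.*

*(b) With $C$ independent of $M$,*

$$\Big|\sum_ib_i^t\otimes v_i-tM\,n\otimes\mathbf i_3\Big|\le C,\qquad\sum_i\max_t|b_i^t|\,|G_i^*|\le C.$$

*(c) There is a smooth finite-dimensional family $(b,O)(t,\vartheta)$, equal to $(b^t,I)$ at $\vartheta=0$, with this property. For every small $\varepsilon_1$ there are $\varepsilon_2>0$ and a continuous map $\mathcal T(t,\vartheta,(m_i))$, defined for $|\vartheta|\le\varepsilon_1$ and $|m_i-G_i(b,O)v_i|\le\varepsilon_2$, such that $|\mathcal T|\le\varepsilon_1$ and*

$$\mathcal T(t,\vartheta,(m_i))=\vartheta\ \Longrightarrow\ m_i\in\mathbb Rb_i\text{ for all }i.$$

*The constants are locally uniform in $(g,n)$.*

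**Proof.** *Main dipoles.* Place four dipoles with direction $\mathbf i_3$ at $\pm h\mathbf i_3$ and $\pm\mathbf i_3$. Put $\sigma_\pm=(1-h)^{-3}\pm(1+h)^{-3}$. By the intermediate value theorem, choose $h\in(0,1)$ with $\sigma_+^2=(4h)^{-3}$. Then $h<1/4$.

Let $S$ be the matrix with zero diagonal and entries $v_i\cdot K(x_i-x_j)v_j$. On even and odd vectors it is, respectively, $-2$ times

$$\begin{pmatrix}(2h)^{-3}&\sigma_+\\ \sigma_+&1/8\end{pmatrix},\qquad\begin{pmatrix}-(2h)^{-3}&\sigma_-\\ \sigma_-&-1/8\end{pmatrix}.$$

The first matrix is singular and the second is not. So $\ker S$ is spanned by one vector $(\beta_i)$, proportional to $-h^{3/2}$ at $\pm h\mathbf i_3$ and to $1$ at $\pm\mathbf i_3$. Normalise $\sum\beta_i=1$ and set $b_i^t=tM\beta_in$. At each of these four points, the gradients of the other three dipoles cancel.

At radius $r$ in the plane $x_3=0$, their total gradient is a multiple of

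$$\Big(\frac{r^2-2}{(r^2+1)^{5/2}}-h^{3/2}\frac{r^2-2h^2}{(r^2+h^2)^{5/2}}\Big)n\otimes\mathbf i_3.$$

The bracket is positive at $0$, negative at $1$, and positive for large $r$. Choose zeros $r_1<1<r_2$.

*Shielding dipoles.* For $\nu=1,2$, place dipoles at $\pm r_\nu\mathbf i_2$ with direction $\mathbf i_1$ and strength $\gamma_\nu g\mathbf i_1$. Place dipoles at $\pm r_\nu\mathbf i_1$ with direction $\mathbf i_2$ and strength $\gamma_\nu g\mathbf i_2$. These eight dipoles do not feel the main ones.

A main dipole at height $z$ feels $G_i^*=c_zg$, where

$$c_z=1+2\sum_\nu\gamma_\nu(r_\nu^2+z^2)^{-3/2}.$$

The system $c_h=c_1=0$ has a solution $\gamma^*$, because

$$(r_1^2+h^2)(r_2^2+1)-(r_1^2+1)(r_2^2+h^2)=(r_1^2-r_2^2)(1-h^2)\ne0.$$

By reflection symmetry, a shielding dipole feels $G_i^*=g\operatorname{diag}(c_i',c_i'',0)$. The coefficients are affine in $\gamma$ and equal to $1$ at $\gamma=0$. Thus $G_i^*v_i=\kappa_ib_i^t$, where $\kappa_i$ is rational in $\gamma$ and $|\kappa_i|\to\infty$ as $\gamma\to0$. If $S'$ is the interaction matrix of these eight dipoles, then $\det(S'-\operatorname{diag}\kappa_i)$ is therefore a nonzero rational function of $\gamma$.

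Choose a generic $\gamma$ with $|\gamma-\gamma^*|\le1$ and $|c_h|,|c_1|\le1/M$. Then this determinant and all the numbers $\gamma_\nu,c_z,c_i',c_i''$ are nonzero. This proves (a) and (b).

*Nondegeneracy.* Let $O$ be the shortest rotation taking $\mathbf i_3$ to a nearby unit vector $v$. Take $\vartheta$ to consist of $b-b^t$, local coordinates for $v$, and a real number $\kappa_0$. If $k=2$, fix $\kappa_0=0$. Consider the square system

$$G_iv_i=\kappa_ib_i\ \ \text{(shielding)},\qquad G_iv_i=\kappa_0b_i\ \ \text{(main)},\qquad\sum_{\rm main}b_i=tMn.\tag{5}$$

It holds at $\vartheta=0$. The coefficients $v_i\cdot K(x_i-x_j)v_j$ between main and shielding dipoles vanish. So the linearised main equations are

$$g\dot v+(S\dot b)_i=\dot\kappa_0\,tM\beta_in,\qquad\sum_{\rm main}\dot b_i=0.$$

Multiplying by $\beta_i$ and summing gives $g\dot v=\dot\kappa_0tM(\sum\beta_i^2)n$. Hence $\dot\kappa_0=0$ and $\dot v=0$. Then the main $\dot b_i$ vanish. The shielding $\dot b_i$ vanish by the choice of $\gamma$. So the linearisation $\mathsf D$ of (5) is invertible.

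Let $\mathcal M$ be the residual of (5) with $m_i$ in place of $G_iv_i$, and set $\mathcal T=\vartheta-\mathsf D^{-1}\mathcal M$. Then $|\mathcal T|\le C(M)(\varepsilon_1^2+\varepsilon_2)$, which gives (c). ∎

## 5. Inserting a singularity

A *parameter set* is a nonempty compact, convex, metrisable subset of a locally convex space. Closed balls of $X$ and $L^4$ always carry the weak topology. Let $\mathfrak B_r$ be the closed ball of radius $r$ in $L^4(\Omega;\mathbb R^{k+1})$. The exponent $s$ is fixed in §5.2.

A family of maps $u_p\in W^{1,s}(\Omega;S^k)$ on a parameter set $\mathcal P$ is *regular* if:

- $p\mapsto u_p$ is continuous into $L^2$;
- for each $p$ there is a compact $\mathcal H^1$-null set $\Sigma_p\subset\Omega$ such that every point of $\Omega\setminus\Sigma_p$ has a neighbourhood on which $u_{p'}$ is bounded in $W^{2,4}$, uniformly for $p'$ near $p$.

A *site* consists of a point $y_0\in\Omega$, a unit vector $v_0$, and a continuous function $\psi:\mathcal P\to[0,1]$ such that, for $p\in\operatorname{supp}\psi$:

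- $u_p$ is uniformly bounded in $W^{2,4}$ on a fixed neighbourhood of $y_0$;
- $du_p(y_0)$ has rank at least two, and $\partial_{v_0}u_p(y_0)\ne0$;
- there is a continuous $Q_p\in O(k+1)$ with $Q_pe_0=u_p(y_0)$ and $Q_pe_1\parallel\partial_{v_0}u_p(y_0)$.

Say that $u$ *oscillates* in a ball $B$ if $|u(x)\cdot u(x')|<1/2$ on a subset of $B\times B$ of positive measure. This condition is open in $L^2$.

**Proposition 7.** *Let a regular family, a site, and numbers $\varepsilon,L>0$ be given. Then there are a parameter set $\mathcal Q$, a regular family $u^*_{p,q}$ on $\mathcal P\times\mathcal Q$, and continuous maps*

$$E:\mathcal P\times\mathcal Q\times\mathfrak B_L\to\mathfrak B_\varepsilon,\qquad \mathsf T:\mathcal P\times\mathcal Q\times\mathfrak B_L\to\mathcal Q$$

*such that:*

1. *$u^*_{p,q}=u_p$ outside $B_\varepsilon(y_0)$, and $\|u^*_{p,q}-u_p\|_{W^{1,s}}\le\varepsilon$;*
2. *if $\psi(p)>0$, then $u^*_{p,q}$ oscillates in $B_\varepsilon(y_0)$;*
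3. *if $\tau(u_p)=\Pi_{u_p}f$ and $\mathsf T(p,q,f)=q$, then $u^*=u^*_{p,q}$ solves $\tau(u^*)=\Pi_{u^*}(f+E(p,q,f))$.*

The proof occupies the rest of this section.

### 5.1 The tree

Fix small disjoint closed *control balls* about the points $\bar y_l$, avoiding $B_*$ and $\Sigma$. Extend $\bar v_l,\bar n_l$ continuously to them as vectors $v(y),n(y)$ of the kind in Lemma 5. Take the balls so small that, on the $l$-th ball,

$$|n\cdot\partial_v\eta_{l'}-\delta_{ll'}|\le\frac1{100d}.\tag{6}$$

Choose $R_0$ so that $B_{R_0}$ contains all these sets and $U$ is close to $e_0$ outside it. Fix three smooth cutoffs:

- $\chi$ is $0$ on $B_{R_0}$ and $1$ outside $B_{2R_0}$;
- $\chi_1$ is supported in $B_{R_0}\setminus\Sigma$ and is $1$ near the control balls;
- $\zeta$ is $1$ on $B_1$ and is supported in $B_{3/2}$.

Put $Z=(1-\chi)U+\chi e_0$, and let $P$ be the projection onto $T_US^k$ along $Z$. For small $\xi\perp U$, let $\Psi(\xi)$ be the point of $S^k$ near $U$ on the line $U+\xi+\mathbb RZ$. Then

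$$\Psi(\xi)=\sqrt{1-|\xi|^2}\,U+\xi\ \text{ on }B_{R_0},\qquad\Psi(\xi)^\flat=U^\flat+\xi^\flat\ \text{ outside }B_{2R_0}.$$

The linearisation of $P\tau(\Psi(\xi))$ at $\xi=0$ is $\mathcal L$.

We choose, in this order, $M$ large and $\varepsilon_1,\theta,\delta,\rho_0$ small. Only $\rho_0$ depends on the data of Proposition 7. Unless stated otherwise, implicit constants may depend on $M,\varepsilon_1,\theta$, and $o(\cdot)$ refers to $\delta\to0$. All estimates are uniform over nodes and unknowns. Terms that tend to zero with $\rho_0$ for fixed $\delta$ are absorbed into the errors.

Each node of the tree is a copy of the bubble with its own coordinates. It has a weight $\Lambda$, a scale $\rho$ relative to its parent, and an outer radius $\ell$ in its own coordinates. The root has

$$\Lambda=1,\qquad\rho=\rho_0\psi(p),\qquad\ell=\rho^{-1/3}.$$

We assume $\psi(p)>0$ until §5.5.

For a node of weight $\Lambda$, let $N=\lceil\Lambda/\delta\rceil$. In each control ball fix $2N$ centres at mutual distances $\gtrsim\delta^{1/3}$. At each centre $y$ put a cluster from Lemma 6, with $g=dU(y)$, axis $v(y)$ and vector $n(y)$. Rotate it by its $O$ and shrink it by the factor $\delta^{2/3}$. In the $l$-th ball, $N$ clusters have a common parameter $t=t_l\in[1,3]$, and the other $N$ have $t=-2$.

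Each dipole $(y_j,v_j,b_j)$ of these clusters is a child of the node, with

$$\rho_j=\delta|b_j|^{1/2},\qquad\ell_j=\theta\delta^{-1/3},\qquad\Lambda_j=\frac{4C_0}M\max_t|b_j^t|^{1/2}|G_j^*|.$$

Here $C_0$ is the constant in Lemma 9 below, which is independent of $M$. All weights lie in a compact subset of $(0,\infty)$ independent of $\delta$.

For small $\varepsilon_1$ we have $\delta\lesssim\rho_j\le2\delta\max_t|b_j^t|^{1/2}$. By Lemma 6(b), for large $M$,

$$\sum_{\text{children}}\rho_j\Lambda_j\le\frac{C\,N\delta}M\le\frac\Lambda2.\tag{7}$$

This inequality is the purpose of the shielding.

The *hole* of a child is $B_j=B_{\rho_j\ell_j}(y_j)$. Its radius is comparable to $\delta^{2/3}$. For small $\theta$ the doubled holes are disjoint.

### 5.2 The ansatz

The unknowns of a node are:

- $t\in[1,3]^d$, and one $\vartheta$ with $|\vartheta|\le\varepsilon_1$ for each cluster;
- $z\in X$ with $\|z\|_X\le\delta^{9/10}$ and, except at the root, $\mathcal Lz=0$ on $\{|x|>\ell\}$;
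- $\mu\in e_0^\perp$ with $|\mu|\le\delta^{4/5}\ell^{-7/4}$;
- a linear map $a:\mathbb R^3\to\operatorname{span}(e_2,e_3)$ with $|a|\le\alpha$.

Here $\alpha=\rho^{1/8}$ at the root and $\alpha=\delta^{51/50}$ elsewhere. If $k=2$, take $a=0$. The root has one more unknown $\vartheta_0\perp e_0,e_1$, with $|\vartheta_0|\le1$. After dividing $\mu$ and $a$ by their bounds, the unknowns of all nodes range over a parameter set $\mathcal Q$ independent of $p$.

Define

$$A=\frac\mu{|x|}+\frac{ax}{|x|^3},\qquad D=\frac{x_3e_1+ax}{|x|^3},\qquad W=\big(1-\zeta(2x/\ell)\big)(U^\flat+A+z^\flat).$$

We call $W$ the *outgoing field*. Write $\langle v\rangle=|v|+|x||\nabla v|$. For $|x|\ge\ell$,

$$\langle W-D\rangle\lesssim\delta^{4/5}\ell^{-7/4}|x|^{-1}+|x|^{-4}.\tag{8}$$

By Proposition 4(b), the last term is needed only in the $e_1$-component.

For each child choose frames $O_j\in O(3)$ and $Q_j^0\in O(k+1)$, continuous in the unknowns, with

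$$O_j\mathbf i_3=v_j,\qquad Q_j^0e_0=U(y),\qquad Q_j^0e_1=b_j/|b_j|.$$

Here $y$ is the centre of its cluster. The child's coordinate $x'$ is defined by $x=y_j+\rho_jO_jx'$. Put $w_j(x)=Q_j^0W_j(x')$ and $w=\sum_jw_j$.

Given an *incoming field* $H:B_\ell\to e_0^\perp$, the map of the node is

$$u=\Psi(\xi),\qquad\xi=z+\chi P(H+A)+\Pi_U(\chi_1w).\tag{9}$$

On the holes, $u$ does not depend on $H$. Let $Q_j$ be $Q_j^0$ followed by the shortest rotation from $U(y)$ to $u(y_j)$. Define the incoming field of the child by

$$H_j=(Q_j^{-1}u)^\flat-W_j.$$

Then $H_j(0)=0$. Near its outer boundary the child's map is $[H_j+W_j]$. After applying $Q_j$, it therefore agrees there *exactly* with its parent's map.

At the root use coordinates $y_0+\rho O_0x$, with $O_0\mathbf i_3=v_0$. Its target frame $Q$ is $Q_p$ composed with the shortest rotation from $e_1$ to the direction of $e_1+\vartheta_0$. Put $H=(Q^{-1}u_p)^\flat$. Continue the root map to $|x|\ge\ell$ by

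$$\big[H+\zeta(\rho^{1/2}x)D+\zeta(x/\ell)(W-D)\big],\tag{10}$$

and use $u_p$ beyond the supports of these cutoffs.

Let $u^{(n)}$ be the map on $\Omega$ obtained by filling holes with children's maps up to generation $n$. Let $r_j$ be the absolute scale of node $j$, the product of the relative scales along its branch. By (7), the $r_j$ of generation $n$ have sum $\lesssim2^{-n}\rho_{\rm root}$. Each is at least $(c\delta)^n\rho_{\rm root}$, for some $c>0$.

Once $\delta$ is fixed, choose $s\in(2,3)$ with $(c\delta)^{2-s}\le3/2$. Then

$$\|u^{(n)}-u^{(n-1)}\|_{W^{1,s}}^s\le C(\delta)\sum_{\text{generation }n}r_j^{3-s}\le C(\delta)(3/4)^n\rho_{\rm root}^{3-s}.$$

Also $\|u^{(0)}-u_p\|^s_{W^{1,s}}=O(\rho_{\rm root}^{3-s})$, since in root coordinates the gradient of the difference is $O(\min(\varrho^{-1},\varrho^{-2}))$. So $u^{(n)}$ converges in $W^{1,s}$, uniformly in the parameters, to a map $u^*$ satisfying assertion 1.

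Assertion 2 follows from Proposition 4(a), because $z\to0$ at $\Sigma$.

The new singular set consists of all copies of $\Sigma$ and the points lying in closed holes of every generation. For each $n$ it lies in a finite set together with the closed holes of generation $n$. So it is compact and $\mathcal H^1$-null. Near any other point only finitely many generations matter, also for nearby parameters. Hence the family is regular.

### 5.3 Three estimates

Write the forcing $f$ in each node's coordinates and frame, multiplied by the square of the absolute scale. Its $L^4$ norm is then at most $L\rho_{\rm root}^{5/4}$.

On $B_{R_0}$ put $d_j=\delta^{2/3}+|x-y_j|$ and $\mathfrak m=\delta^2\sum_jd_j^{-2}$. We have $|w_j|+d_j|\nabla w_j|\lesssim\delta^2d_j^{-2}$. The spacing of the $O(1/\delta)$ centres gives

$$\begin{gathered}\|\mathfrak m\|_\infty\lesssim\delta^{2/3},\qquad\|\mathfrak m\|_4\lesssim\delta^{11/12},\\ \|\nabla w\|_\infty\lesssim1,\qquad\|\nabla w\|_4\lesssim\delta^{1/4},\qquad\|\nabla w\|_1\lesssim\delta|\log\delta|.\end{gathered}\tag{11}$$

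Outside its hole, a child satisfies $\mathcal Lz_j=0$. Hence $\Delta z_j^\flat=-Vz_j^\flat-2(\nabla U\cdot\nabla z_j)U^\flat$ and $|\Delta W_j|\lesssim|x'|^{-8}$ there. Consequently

$$|\Delta w_j|\lesssim\delta^2d_j^{-2}\ \text{ outside }B_j,\qquad|\nabla^2w_j|\lesssim\delta^2d_j^{-4}\ \text{ outside }2B_j.\tag{12}$$

**Lemma 8.** *Let $\|\cdot\|_j$ be the $W^{2,4}$ norm after rescaling $B_j$ to the unit ball, and put $h_j=Q_j[H_j]$. Then*

$$\|h_j-\Psi(\xi-\Pi_Uw_j)\|_j\lesssim\delta^2.\tag{13}$$

*In the child's coordinates and frames,*

$$\rho_j^{-1}\nabla H_j=G_j(b,O)+O(\theta)+o(1),\qquad\|\nabla^2H_j\|_{L^4(B_{\ell_j})}\lesssim\delta^{13/12}.\tag{14}$$

*The constant in $O(\theta)$ is independent of $\theta$.*

**Proof.** The space $W^{2,4}$ is an algebra. The quantities $U-U(y)$, $\xi$, $w_j$ and $u(y_j)-U(y)$ are $O(\delta^{2/3})$ in $\|\cdot\|_j$. Let $\Pi=\Pi_{U(y)}$. Up to cubic terms, which are $O(\delta^2)$, we have

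$$\begin{gathered}\Pi\Psi(\xi)=\Pi U+\Pi\xi,\qquad\Pi\,\Pi_Uw_j=w_j,\\ Q_j^0H_j=\Pi u-\Pi u(y_j)-w_j,\qquad\Pi h_j=Q_j^0H_j+\Pi u(y_j).\end{gathered}$$

This proves (13), and also $\|H_j\|_j\lesssim\delta^{2/3}$, which rescales to the second bound in (14).

It further gives $\nabla_x(Q_j^0H_j)=dU(y)+\sum_{i\ne j}\nabla w_i+o(1)$. Other clusters contribute $O(\delta|\log\delta|)$. By (8), members of the same cluster contribute their dipole gradients up to $o(1)$. These gradients vary by $O(\theta)$ across $B_j$. ∎

Thus, for small $\varepsilon_1,\theta,\delta$, every non-root node satisfies

$$\sup|\nabla H|\le2\rho|G^*|\le\min\big(\delta M\Lambda/C_0,\ \ell^{-3}\big).\tag{15}$$

At the root, $\rho^{-1}\nabla H-Q^{-1}du_p(y_0)O_0\to0$ uniformly on $B_{2\rho^{-1/2}}$ as $\rho_0\to0$, and $\|\nabla^2H\|_4=O(\rho^{5/4})$.

Write $\mathcal S(u)=\tau(u)-\Pi_uf$. The *residual* of a node is

$$\mathcal R=\begin{cases}P\mathcal S(u)&\text{on }B_{2R_0}\setminus\bigcup_jB_j,\\ P\mathcal S(h_j)&\text{on }B_j,\\ P\mathcal S(u)-P\mathcal S([H])&\text{on }B_\ell\setminus B_{2R_0},\\ \mathcal Lz&\text{outside }B_\ell.\end{cases}$$

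**Lemma 9.** *We have $\|\mathcal R-\mathcal Lz\|_Y=o(\delta^{9/10})$. With $C_0$ independent of $M,\varepsilon_1,\theta$,*

$$\Big|\int\eta_l\cdot\mathcal R-4\pi\delta^2\sum_jb_j\cdot\partial_{v_j}\eta_l(y_j)\Big|\le C_0\sup|\nabla H|+o(\delta).\tag{16}$$

**Proof.** Since $\int\eta_l\cdot\mathcal Lz=0$, both claims concern $\mathcal R-\mathcal Lz$.

*The region $|x|\ge R_0$.* Put $\mathfrak c(v)=|\nabla[v]|^2v$. This is $|x|^{-2}$ times a smooth function of $(v,|x|\nabla v)$ vanishing to third order. On $B_\ell\setminus B_{2R_0}$,

$$\mathcal R^\flat=\Delta z^\flat+\mathfrak c(U^\flat+H+A+z^\flat)-\mathfrak c(U^\flat)-\mathfrak c(H)+O(|x|^{-2}|f|).$$

Also $(\mathcal Lz)^\flat=\Delta z^\flat+D\mathfrak c(U^\flat)z^\flat$. Each of $\langle U^\flat\rangle,\langle H\rangle,\langle A\rangle,\langle z\rangle$ is $O(|x|^{-2})$ here. Therefore

$$|\mathcal R-\mathcal Lz|\le C\big(|x|^{-6}(\langle H\rangle+\langle A\rangle)+|x|^{-4}\langle z\rangle^2+|x|^{-2}|f|\big).$$

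On the fixed annulus $B_{2R_0}\setminus B_{R_0}$, use Taylor expansion in $W^{2,4}$. Altogether, the $Y$-norm on $\{|x|\ge R_0\}$ is at most

$$C\big(\sup|\nabla H|+\|\nabla^2H\|_4+|\mu|+|a|+\delta^{9/5}+\ell^2\|f\|_4\big)=C\sup|\nabla H|+o(\delta).$$

By (15), $C$ is independent of $M,\varepsilon_1,\theta$. This determines $C_0$. At the root, the term quadratic in $z$ has the same constant. All the other terms tend to zero with $\rho_0$; in particular $\ell^2\|f\|_4=O(\rho^{7/12})$.

*The region $|x|<R_0$.* Direct calculation gives $P\tau(\Psi(\xi))=\mathcal L\xi+\mathcal N(\xi)$, with

$$|\mathcal N(\xi)|\lesssim|\xi||\nabla\xi|(|\nabla U|+|\nabla\xi|)+V|\xi|^3.$$

Off $\operatorname{supp}\chi_1$, this is $O(\delta^{9/5})$ in $Y$. On $\operatorname{supp}\chi_1$ we have $|\xi|\lesssim\mathfrak m+\delta^{9/10}$. By (11), $\mathcal N(\xi)$ is then $O(\delta^{11/12})$ in $L^4$ and $O(\delta^{2/3+9/10})$ in $L^1$. The same holds when $w_j$ is omitted in each $B_j$.

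By (13), replacing $h_j$ by $\Psi(\xi-\Pi_Uw_j)$ changes $\tau$ by $O(\delta^{2/3})$ in $L^4$-average on $B_j$. The holes have total volume $O(\delta)$. Hence, up to errors that are $O(\delta^{11/12})$ in $Y$ and contribute $o(\delta)$ to (16),

$$\mathcal R-\mathcal Lz=\sum_j\mathbf 1_{B_j^c}\,\mathcal L(\Pi_U\chi_1w_j).$$

Since $w_j\perp U(y)$, formulas (3) and (12) bound this sum by $C\mathfrak m$. This proves the first claim.

As $\mathcal L\eta_l=0$, the pairing of the $j$-th term with $\eta_l$ equals

$$-\int_{B_j}\eta_l\cdot\mathcal L(\Pi_Uw_j)=-\int_{B_j}\tilde\eta_l\cdot\Delta w_j+O(\delta^{8/3}),$$

where $\tilde\eta_l$ is the affine Taylor polynomial of $\eta_l$ at $y_j$. Apply Green's formula. The dipole $D_j$ contributes $4\pi\delta^2b_j\cdot\partial_{v_j}\eta_l(y_j)+o(\delta^2)$.

By (8), $W_j-D_j$ contributes $O(\delta^{8/3})$ against the linear part of $\tilde\eta_l$. Against the constant part, $U^\flat$ contributes nothing by Proposition 4(c), and the rest contributes $O(\delta\cdot\delta^{4/5}\ell_j^{-7/4})=o(\delta^2)$. Summing over the $O(1/\delta)$ children proves (16). ∎

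The Killing fields are handled by the conservation law. In the coordinates of a node, define

$$\mathfrak F=\int_{|x|=\ell}\big(u\wedge\partial_ru-[H]\wedge\partial_r[H]\big)-\int_{B_\ell}(u^*-[H])\wedge f,$$

$$\bar G=\frac1{4\pi\rho}\int_{S^2}\Big(\partial_rH+\frac2\ell H\Big)(\ell\omega)\otimes\omega\,d\omega.$$

If $H=\rho Gx$, then $\bar G=G$. So $\bar G$ is close to $G^*$, or at the root to $Q^{-1}du_p(y_0)O_0$. These matrices have rank at least two. For $k=3$, the linear functional

$$\mathfrak l(a)=\sum_{\nu=1}^3(a_{2\nu}\bar G_{3\nu}-a_{3\nu}\bar G_{2\nu})$$

therefore has norm bounded below.

**Lemma 10.** *We have*

$$\begin{aligned}\mathfrak F_{0i}&=-4\pi\mu_i+o(\delta^{4/5}\ell^{-7/4})&&(i\ge1),\\ \mathfrak F_{1i}&=4\pi\rho\,(\bar G_{i3}+o(1))&&(i\ge2),\\ \mathfrak F_{23}&=4\pi\rho\,(\mathfrak l(a)+o(\alpha))&&(k=3).\end{aligned}$$

*At the root, the last two formulas hold as $\rho_0\to0$ with $\delta$ fixed.*

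**Proof.** Since $|u^*-[H]|\lesssim(1+|x|)^{-2}$, the volume integral is $O(\ell^{1/4}\|f\|_4)$. This is $O(\rho^{7/6})$ at the root and negligible elsewhere.

On the sphere, $u=[H+W]$ and $\langle H\rangle+\langle W\rangle\lesssim\ell^{-2}$. By Proposition 4(c), the $0i$-component of the surface integral is

$$\int\partial_rW_i+O(\ell^{-5})=-4\pi\mu_i+O(\delta^{9/10}\ell^{-7/4})+O(\ell^{-5}).$$

For the other components, use $\partial_rD=-2D/\ell$ and (8). They equal

$$4\pi\rho\sum_\nu(\delta_{3\nu}e_1+a\mathbf i_\nu)\wedge\bar G\mathbf i_\nu+O\big(\ell^{-3}(\delta^{4/5}\ell^{-3/4}+\ell^{-2})\big),$$

and the term $\ell^{-2}$ is absent from the $23$-component.

Finally, $\ell^{-3}\lesssim\rho$. Away from the root, $\delta^{4/5}\ell^{-3/4}\lesssim\delta^{21/20}=o(\alpha)$. At the root, $\rho^{1/4}+\rho^{1/6}=o(\alpha)$. ∎

### 5.4 The map $\mathsf T$

At each node set

$$z^+=\mathcal G(\mathcal Lz-\mathcal R),\qquad t_l^+=t_l-\frac{\int\eta_l\cdot\mathcal R}{4\pi MN\delta^2},\qquad\mu_i^+=\mu_i+\frac{\mathfrak F_{0i}}{4\pi}.$$

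If $k=3$, let $a^+$ be the least-norm solution of $\mathfrak l(a^+)=\mathfrak l(a)-\mathfrak F_{23}/(4\pi\rho)$. Each node also defines the vector

$$m=\bar G_{13}e_1+\frac1{4\pi\rho}\sum_{i\ge2}\mathfrak F_{1i}e_i=\bar G\mathbf i_3+o(1).$$

For each cluster put $\vartheta^+=\mathcal T(t,\vartheta,(Q_j^0m_j))$, using the vectors $m_j$ of its twelve children. At the root define $\vartheta_0^+$ by $Qm\parallel Q_p(e_1+\vartheta_0^+)$.

These formulas map $\mathcal Q$ into itself:

- For $z^+$, use Lemma 9 and (4). Both $\mathcal Lz-\mathcal R$ and the elements of $\mathcal C$ vanish outside $B_\ell$.
- For $\mu^+$, $a^+$ and $\vartheta_0^+$, use Lemma 10.
- For $\vartheta^+$, use (14) and Lemma 6(c), with $\theta$ and $\delta$ small in terms of $\varepsilon_2$.
- For $t^+$, combine (6), Lemma 6(b), (15) and (16) to get

$$|t_l^+-2|\le\frac1{20}+\frac CM+C(M)\varepsilon_1+\frac1{4\pi}+o(1)<1.$$

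They are also continuous. Weak convergence in $X$ implies local $C^1$ convergence off $\Sigma$. Second derivatives and $f$ enter $\mathcal R$ linearly, with locally uniformly convergent coefficients. Positions, scales and frames vary continuously, and $\mathcal R$ is bounded in the reflexive space $Y$. So $\mathcal R$ is weakly continuous. Each updated coordinate depends on finitely many nodes, apart from the occurrence of $u^*$ in $\mathfrak F$, and $u^*$ is continuous in $L^2$.

Suppose now that $q$ is fixed by $\mathsf T$ and that $\mathcal S(u_p)=0$. Then at every node

$$\mathcal R\in\mathcal C,\qquad\int\eta_l\cdot\mathcal R=0,\qquad\mathfrak F=0.$$

The components $\mathfrak F_{1i}$ vanish because $m\in\mathbb Re_1$.

In particular $\mathcal R=0$ outside $B_*$. The projection $P$ is injective on tangent spaces at points near $U$. So $\mathcal S(h_j)=0$ in every hole, which means that $\mathcal S([H])=0$ at every node. Hence $\mathcal S(u)=0$ on $B_\ell$ outside $\Sigma$, $B_*$ and the holes.

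By (1) and $\mathfrak F=0$, the flux of $u\wedge\nabla u$ through the outer sphere of each node equals the integral of $u^*\wedge f$ over its ball. Apply the divergence theorem to a node's ball with its holes removed. The points of $\Sigma$ contribute nothing, since $|\nabla u|\lesssim\varrho^{-1}$. We obtain

$$\int_{B_*}u\wedge\mathcal S(u)=0.$$

On $B_*$ we have $u=U+o(1)$ and $\mathcal S(u)=\mathcal R+o(|\mathcal R|)$. So $\int U\wedge\mathcal R=o(\|\mathcal R\|)$. Since $\mathcal R$ also annihilates the $\eta_l$, and $\mathcal C$ is dual to $\mathcal K$, it follows that $\mathcal R=0$.

### 5.5 Conclusion of the proof

On the annulus where (10) is used, let $E$ be the tangent vector at $u^*$ with

$$E^\flat=\mathcal S(u^*)^\flat-\mathcal S([H])^\flat.$$

Set $E=0$ elsewhere. In root coordinates, its terms have the following $L^4$ norms:

- the Laplacian of the cut-off dipole is $O(\rho^{13/8})$;
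- the Laplacian of the cut-off remainder is $O(\ell^{-4})=O(\rho^{4/3})$;
- the difference of the cubic terms is pointwise $O(\rho^2|x|^{-2})$, so its norm is $O(\rho^2)$;
- the difference of the forcing terms is $O(\ell^{-2}\rho^{5/4})$.

Returning to $\Omega$ multiplies these norms by $\rho^{-5/4}$. So $\|E\|_4=O(\rho^{1/12})$.

Under the hypotheses of assertion 3, $u^{(n)}$ solves the equation with forcing $f+E$ outside the holes of generation $n+1$. Its finitely many point singularities have zero capacity and are removable for the weak equation. The error in those holes has $L^1$ norm at most $C(\delta)\sum r_j$, which tends to zero. Strong $H^1$ convergence proves assertion 3.

Where $\psi(p)=0$, set $u^*=u_p$ and $E=0$, and add $y_0$ to $\Sigma_p$. The modification is supported in a ball of radius $O(\rho^{1/2})$, so the family remains regular, and $E$ remains continuous. Finally replace $\mathsf T$ by $(1-\psi)q+\psi\mathsf T$. This map is continuous everywhere and has the same fixed points where $\psi>0$. ∎

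## 6. Proofs of the main results

### Reduction to a forced harmonic map equation

Let $\mathsf R:S^3\to SO(3)$ be the quaternionic double cover, so that $|D\mathsf R(u)|^2=8|\nabla u|^2$. Lift $\bar R$ to $\bar u$, and put $\mathcal W(A,u)=|\mathsf P(\mathsf R(u)^TA-I)|^2$.

For measurable $u:\Omega\to S^3$, let $\varphi[u]$ solve the linear system $\operatorname{div}\partial_A\mathcal W(D\varphi,u)=0$ with boundary values $\bar\varphi$. The pair $(\varphi[u],\mathsf R(u))$ is a weak solution whenever $u\in H^1$ solves

$$\tau(u)=\Pi_uF[u],\qquad F[u]=\frac1{16\lambda}\partial_u\mathcal W(D\varphi[u],u).\tag{17}$$

After normalisation, the coefficients of the system for $\varphi$ differ from those of the Laplacian by at most $\kappa$. For small $\kappa(\Omega)$, the Calderón–Zygmund estimates in $W^{1,8}$ and $W^{1,9}$ persist by a Neumann series. So $\varphi[u]$ is bounded in $W^{1,9}$, and subtracting two equations gives

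$$\|D\varphi[u]-D\varphi[u']\|_8\le C\|u-u'\|_{72}.$$

Since $F$ is quadratic in $D\varphi$, the map $F:L^2(\Omega;S^3)\to L^4$ is bounded and uniformly continuous. For Theorem 3 take $F=0$.

By nondegeneracy, the linearisation of the original elliptic system is an isomorphism $W^{2,4}\cap W_0^{1,4}\to L^4$. For small $r$ and $\mathsf e\in\mathfrak B_r$, the implicit function theorem gives a solution $u^0_{\mathsf e}$ of

$$\tau(u^0)=\Pi_{u^0}f^0,\qquad f^0=F[u^0]+\mathsf e.$$

It is $W^{2,4}$-close to $\bar u$ and has the same boundary values. Local uniqueness and the compact embedding $W^{2,4}\subset C^1$ show that this is a regular family on $\mathcal P_0=\mathfrak B_r$.

### Infinitely many insertions

We apply Proposition 7 repeatedly, with $L=\sup\|F\|_4+2r$. The sites and the sizes $\epsilon_i$ are chosen below. This gives parameter sets $\mathcal P_i=\mathcal P_{i-1}\times\mathcal Q_i$, regular families $u^i$, and forcings

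$$f^i=f^{i-1}+E_i,$$

where $E_i$ is evaluated at $f^{i-1}$. Define a map $\Gamma_i$ on $\mathcal P_i$ by

$$\mathsf e\mapsto F[u^i]-F[u^0]-\sum_{j\le i}E_j,\qquad q_j\mapsto\mathsf T_j(\,\cdot\,,q_j,f^{j-1}).$$

Require $\sum\epsilon_i$ to be small. Uniform continuity of $F$ then makes each $\Gamma_i$ a continuous self-map. The same holds for $\Gamma_\infty$ on the infinite product, with $u^\infty=\lim u^i$.

By the Schauder–Tychonoff theorem, each $\Gamma_i$, $i\le\infty$, has a fixed point. At a fixed point, Proposition 7 gives inductively $\tau(u^j)=\Pi_{u^j}f^j$, and the equation for $\mathsf e$ says that $f^i=F[u^i]$. So $u^i$ solves (17). For $i=\infty$ this uses strong convergence in $W^{1,s}$.

Take $r$ and $\sum\epsilon_i$ so small that all $u^i$ are as close to $\bar u$ in $W^{1,s}$ as required. In particular, each has rank at least two on a set of positive measure.

It remains to choose the sites. Enumerate a countable basis of balls $B\Subset\mathcal O$. Suppose $i$ insertions have been made and $B$ is the next ball. Let $Z_i$ be the compact set of fixed points of $\Gamma_i$.

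For $p\in Z_i$, the solution is smooth on $\Omega\setminus\Sigma_p$ by elliptic bootstrapping, and analytic there by (F4). This set is connected because $\mathcal H^1(\Sigma_p)=0$. Hence $du^i_p$ has rank at least two at some point of $B\setminus\Sigma_p$. By regularity of the family, this point belongs to a site with $\psi(p)=1$.

Finitely many of the sets $\{\psi>1/2\}$ cover $Z_i$. Move the corresponding points slightly so that they are distinct. Perform these insertions in disjoint small balls inside $B$.

Outside the union of these sets, $\Gamma_i$ moves points by a distance bounded below, by compactness. Consider the projection to $\mathcal P_i$ of a fixed point of $\Gamma_\infty$. The map $\Gamma_i$ changes only its $\mathsf e$-coordinate, and by at most

$$\|F[u^\infty]-F[u^i]\|_4+\sum_{j>i}\epsilon_j.$$

If $\sum_{j>i}\epsilon_j$ is small enough, the projection therefore lies in one of the sets $\{\psi>1/2\}$.

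After these insertions, the maps oscillate in $B$ on the compact set of parameters where one of these $\psi$ is at least $1/2$. Oscillation is open in $L^2$, so it survives if the remaining $\epsilon_j$ have small enough sum. Each stage thus imposes only positive upper bounds on tails of $\sum\epsilon_j$, and all of them can be met.

Let $u=u^\infty$ at a fixed point of $\Gamma_\infty$. It solves (17), has the boundary values of $\bar u$, and oscillates in every ball meeting $\mathcal O$. On $\Omega\setminus\overline{\mathcal O}$ it equals $u^0\in W^{2,4}$, so the solution is smooth there. This proves Theorem 3.

If $|u(x)\cdot u(x')|<1/2$, the rotations $\mathsf R(u(x))$ and $\mathsf R(u(x'))$ differ by an angle greater than $2\pi/3$. So $(\varphi[u],\mathsf R(u))$ satisfies Theorem 1. ∎

### Proof of Corollary 2

The second variation at $(\mathrm{id},I)$ is a positive multiple of

$$\int_\Omega|\mathsf P(D\psi-A)|^2+\lambda|DA|^2,$$

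which is positive definite under zero boundary conditions. By the implicit function theorem, nearby boundary data have a nondegenerate smooth solution. The rank condition at a boundary point persists at nearby interior points. Apply Theorem 1 with $\mathcal O=\Omega$ and let $\varepsilon\to0$. ∎
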